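\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\Y}{{\mathcal{Y}}}
\newcommand{\x}{{\boldsymbol{x}}}
\newcommand{\y}{{\boldsymbol{y}}}
\newcommand{\z}{{\boldsymbol{z}}}
\newcommand{\e}{{\boldsymbol{e}}}
\newcommand{\n}{{\boldsymbol{n}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\zero}{{\boldsymbol{0}}}
\newcommand{\wt}{\widetilde}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\ext}{{\rm ext}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Cov}{{\rm Cov}}
\renewcommand{\phi}{\varphi}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

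\numberwithin{equation}{section}

\title[Nikol'skii inequalities and extreme points]{On Nikol'skii inequalities and extreme points of convex bodies in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The square of the best constant in the Nikol'skii inequality between $L_2(D)$ and $L_\infty(D)$ for polynomials of total degree $n$ is the maximum over $D$ of the reciprocal of the Christoffel function. Ditzian and Prymak conjectured that for a convex body $D\subset\R^d$ this maximum is attained at an extreme point. We show that the conjecture fails by an exponential factor: for all large $n$ and $d$ there is a polytope on which the maximum exceeds the value at every vertex by the factor $e^{c\min(n,d)}$. The exponent is optimal up to a factor of order $\log d$. For $n=2$ we prove that the maximum always lies on the boundary, and we give an explicit body on which it is attained only inside a facet.
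\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$ be a convex body and let $\P_n=\P_{n,d}$ be the space of algebraic polynomials of total degree $\le n$. The best constant in the Nikol'skii inequality
\be\label{nik}
\|P\|_{L_\infty(D)}\le M\|P\|_{L_2(D)},\quad P\in\P_n,
\ee
is given by $M^2=C(\P_n,D):=\max_{\x\in D}C(\P_n,D,\x)$, where
\[
C(\P_n,D,\x):=\max_{P\in\P_n,\ P\ne0}P(\x)^2/\|P\|_{L_2(D)}^2
\]
is the reciprocal of the Christoffel function. This quantity governs the Nikol'skii inequalities for all pairs of exponents (see~\cite{DiPr}) and the sample size needed in least squares approximation (see~\cite{CDL} and~\cite{DoCo}).

To compute $C(\P_n,D)$ one would like to know where the maximum is. For the ball it is on the sphere, and for the cube it is at the vertices. Ditzian and Prymak proved that restricting $\x$ to $\partial D$ costs at most a factor $2^d$ \cite[Theorem~3.6]{DiPr}. They conjectured \cite[Conjecture~3.8]{DiPr} that for every convex body
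\be\label{conj}
C(\P_n,D,\cdot)\ \text{attains its maximum over $D$ on the set $\ext D$ of extreme points.}
\ee

Much has been learned about multivariate Christoffel functions since then. There are geometric estimates for convex and piecewise smooth domains (\cite{Pr17}, \cite{PrUs}, \cite{DoCo}), the order at every point of every planar convex body \cite{Pr21}, and asymptotics in the interior \cite{Hu}. These results either involve constant factors or stay away from the boundary. They do not decide~\eqref{conj}, and we know of no earlier work that does.

Our aim is to disprove~\eqref{conj} and to measure how far it is from the truth. We set
\[
A(n,d):=\sup_D\frac{C(\P_n,D)}{\sup_{\e\in\ext D}C(\P_n,D,\e)},
\]
where $D$ runs over all convex bodies in $\R^d$. The conjecture implies $A(n,d)=1$.

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $N_0$ such that for all $n,d\ge N_0$ some convex polytope $D\subset\R^d$ satisfies
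\be\label{main-eq}
C(\P_n,D)\ge e^{c\min(n,d)}\max_{\e\in\ext D}C(\P_n,D,\e).
\ee
For these $n$ and $d$ we have
\[
e^{c\min(n,d)}\le A(n,d)\le(d+1)^{2\min(n,d)}.
\]
\end{theorem}

Thus in a fixed large dimension~\eqref{conj} fails for every large degree, and no constant independent of $n$ and $d$ can repair it. On the polytope of~\eqref{main-eq}, every polynomial that is extremal in~\eqref{nik} is exponentially smaller at all the vertices than at its peak.

Section~\ref{sect-gen} contains general facts and the upper estimate of $A(n,d)$. In Section~\ref{sect-bdry} we compute the mean of $C(\P_n,D,\cdot)$ over $\partial D$ and give an explicit counterexample for $n=2$. The lower estimate in Theorem~\ref{main} comes from a different source, which is found in Section~\ref{sect-szego}: the analogue of Pr\'ekopa's theorem fails for an extremal problem of Szeg\H o type. In Section~\ref{sect-poly} this is converted into a polytope on which the Abel means of $C(\P_n,D,\cdot)$ violate~\eqref{conj}. Cartesian powers of that polytope amplify the violation. Truncated cones, which are studied in Section~\ref{sect-cone}, turn Abel means into any prescribed degree. The proof is completed in Section~\ref{sect-lower}.

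Two devices used below are related to the counterexample of de~Dios Pont~\cite{dD} to the hot spots conjecture. These are the replacement of a log-concave weight by a convex body of high dimension, and the attachment of pieces of negligible volume. No result of~\cite{dD} is used.

We write $B_2^m$ for the Euclidean unit ball and $B_\infty^m=[-1,1]^m$. Statements of~\cite{DiPr} are numbered as in its arXiv version.

\section{General results}\label{sect-gen}

Let $w\ge0$ be a weight on $\R^d$ with finite moments and positive integral. Let $\Y_j$ be the orthogonal complement of $\P_{j-1}$ in $\P_j$ with respect to $w$, and let $K_j(w,\x)=\sum_YY(\x)^2$, where $Y$ runs over an orthonormal basis of $\Y_j$. Denote by $P^{[n]}$ the homogeneous part of degree $n$ of $P$. For $\x\in\R^d$ and $0<t<1$ we define
\begin{align*}
C(\P_n,w,\x)&:=\max_{P\in\P_n}\frac{P(\x)^2}{\int P^2w}=\sum_{j=0}^nK_j(w,\x),\\
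G(t,w,\x)&:=(1-t)\sum_{n=0}^\infty t^nC(\P_n,w,\x)=\sum_{j=0}^\infty t^jK_j(w,\x),\\
F_n(w,\x)&:=\max_{P\in\P_n}\frac{P^{[n]}(\x)^2}{\int P^2w},\qquad
\Phi(w,\x):=\sum_{n=0}^\infty F_n(w,\x).
\end{align*}
When $w$ is the indicator of $D$ we write $D$ for $w$. The quantities $C$, $G$, $F_n$ and $\Phi$ do not increase when $w$ increases, and we use this freely.

Both $C$ and $F_n$ are values of the quadratic form given by the inverse of the moment matrix. Hence, if the moments of $w_m$ tend to those of $w$, $R_m\to\infty$ and $\z_m/R_m\to\x$, then
\be\label{limit}
F_n(w_m,\x)\to F_n(w,\x)\quad\text{and}\quad R_m^{-2n}C(\P_n,w_m,\z_m)\to F_n(w,\x).
\ee
For Cartesian products we have
\be\label{prod}
K_j(D_1\times D_2,(\x,\y))=\sum_{i=0}^jK_i(D_1,\x)K_{j-i}(D_2,\y),
\ee
so $G$ is multiplicative. Since $K_j([-1,1],y)\le j+\frac12$ for $|y|\le1$,
\be\label{cube}
2^mG(t,B_\infty^m,\y)\le\Bigl(\frac{1+t}{(1-t)^2}\Bigr)^m,\quad\y\in B_\infty^m.
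\ee

We also need the Jacobi polynomials (see~\cite[Chapter~IV]{Sz}). The functions $\sqrt{2l+\alpha+1}\,P_l^{(\alpha,0)}(1-2r)$ are orthonormal on $[0,1]$ with the weight $r^\alpha$, and $P_l^{(\alpha,0)}(1)=\binom{l+\alpha}{l}$, $|P_l^{(\alpha,0)}(-1)|=1$. A telescoping sum gives
\be\label{tele}
\sum_{l=0}^n(2l+d)\binom{l+d-1}{l}^2=d\binom{n+d}{d}^2.
\ee
The next estimate follows by the familiar reduction to rays (compare~\cite{BrGa}).

\begin{theorem}\label{rays}
For any convex body $D\subset\R^d$ we have $\Vol(D)\,C(\P_n,D)\le\binom{n+d}{d}^2$.
\end{theorem}
\begin{proof}
By~\eqref{tele}, a univariate polynomial $p$ of degree $\le n$ with $p(0)=1$ satisfies $\int_0^1p(r)^2r^{d-1}dr\ge d^{-1}\binom{n+d}{d}^{-2}$. For $\x\in D$ and $P\in\P_n$ with $P(\x)=1$, we integrate $P^2$ in polar coordinates centered at $\x$ and apply this inequality on each ray.
\end{proof}

\begin{corollary}\label{upper}
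For all $n,d\ge1$ we have $A(n,d)\le(d+1)^{2\min(n,d)}$.
\end{corollary}
\begin{proof}
As $C(\P_n,D,\e)\ge1/\Vol(D)$, Theorem~\ref{rays} gives $A(n,d)\le\binom{n+d}{d}^2\le(d+1)^{2n}$. By Carath\'eodory's theorem, any $\x\in D$ can be written as $\lambda\e+(1-\lambda)\y$ with $\e\in\ext D$, $\y\in D$ and $\lambda\ge\frac1{d+1}$. As in~\cite[Theorem~3.6]{DiPr}, comparison of $D$ with its subset $\lambda D+(1-\lambda)\y$ yields $C(\P_n,D,\x)\le\lambda^{-d}C(\P_n,D,\e)$. Hence $A(n,d)\le(d+1)^d$.
\end{proof}

\begin{lemma}\label{cheb}
Suppose a convex body $D$ contains the segment $\ba+[-3,3]\x$. Then for $R\ge3$ both $R^{-2n}C(\P_n,D,\ba+R\x)$ and $F_n(D,\x)$ are at most $(2/3)^{2n}C(\P_n,D)$. By Theorem~\ref{rays} these bounds are summable in $n$.
\end{lemma}
\begin{proof}
Chebyshev's inequality on the segment gives $|P(\ba+R\x)|\le(2R/3)^n\|P\|_{L_\infty(D)}$ for $P\in\P_n$. For $F_n$ we let $R\to\infty$.
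\end{proof}

\section{Christoffel function on the boundary, and a simple example}\label{sect-bdry}

The following identity is proved by the method of Rellich~\cite{Re}.

\begin{theorem}\label{mean}
Suppose $D\subset\R^d$ is a convex body with $\zero$ in its interior, and $\n$ is the outward unit normal. Then
\[
\frac1d\int_{\partial D}C(\P_n,D,\x)\,\x\cdot\n\,dS=\frac{2n+d+1}{d+1}\binom{n+d}{d}.
\]
Consequently, for any convex body $D$,
\be\label{iso}
\Vol(D)\max_{\x\in\partial D}C(\P_n,D,\x)\ge\frac{2n+d+1}{d+1}\binom{n+d}{d},
\ee
with equality for ellipsoids.
\end{theorem}
\begin{proof}
If $Y\in\Y_j$ has norm one, then $\x\cdot\nabla Y-jY\in\P_{j-1}$ is orthogonal to $Y$. Therefore
\[
\int_{\partial D}Y^2\,\x\cdot\n\,dS=\int_D(dY^2+2Y\,\x\cdot\nabla Y)=d+2j.
\]
The identity follows by summation, as $\dim\Y_j=\binom{j+d-1}{j}$. The measure $\frac1d\x\cdot\n\,dS$ is positive and has mass $\Vol(D)$, which gives~\eqref{iso}. For an ellipsoid $C(\P_n,D,\cdot)$ is constant on $\partial D$.
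\end{proof}

\begin{corollary}\label{deg2}
For any convex body $D$, all points of $D$ at which $C(\P_2,D,\cdot)$ is maximal belong to $\partial D$.
\end{corollary}
\begin{proof}
Suppose the maximum is attained at an interior point, say $\zero$. Let $P$ be extremal for that point, with $P(\zero)=1$. Then $|P|\le1$ on $D$, so $\nabla P(\zero)=\zero$, and on each ray from $\zero$ the polynomial has the form $1-\alpha r^2$. Since
\[
\min_\alpha\ d\int_0^1(1-\alpha r^2)^2r^{d-1}dr=\frac4{(d+2)^2},
\]
we get $\Vol(D)C(\P_2,D)\le(d+2)^2/4$. The right-hand side of~\eqref{iso} is $(d+2)(d+5)/2$, which is larger.
\end{proof}

The function $C(\P_1,D,\cdot)$ is convex, so~\eqref{conj} holds for $n=1$. For $n=2$ the maximum may sit on a face of the largest dimension that Corollary~\ref{deg2} permits.

\begin{theorem}\label{example}
Let $h=\frac25\sqrt k$, and let $D\subset\R^{k+1}$ be the convex hull of the cylinder $Z=B_2^k\times[-1,1]$ and the two facets $\frac1{10}B_2^k\times\{\pm h\}$. If $k$ is large enough, then $C(\P_2,D,\cdot)$ attains its maximum over $D$ only in the relative interiors of these facets.
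\end{theorem}
\begin{proof}
For $(\x,z)\in\R^k\times\R$ set $a=|\x|^2$ and $b=3z^2/k$. On $B_2^k$ the function $a$ has mean $\frac k{k+2}$ and variance $\frac{4k}{(k+4)(k+2)^2}$. The space $\Y_2$ of the ball is spanned by $a-\frac k{k+2}$ and the $\frac12(k-1)(k+2)$-dimensional space of harmonic quadratic forms. Hence $\Vol(B_2^k)K_1(B_2^k,\x)=(k+2)a$ and
\[
\Vol(B_2^k)K_2(B_2^k,\x)=\frac{(k+4)(k+2)^2}{4k}\Bigl(a-\frac k{k+2}\Bigr)^2+\frac{(k-1)(k+2)(k+4)}{2k}a^2.
\]
For $[-1,1]$ the corresponding expressions are $3z^2$ and $\frac54(3z^2-1)^2$. By $Z\subset D$ and~\eqref{prod}, uniformly on $D$ as $k\to\infty$,
\be\label{ex-up}
\frac{\Vol(Z)}{k^2}C(\P_2,D,(\x,z))\le g(a,b)+o(1),\quad g(a,b):=\frac{(1-a)^2}4+\frac{a^2}2+ab+\frac{5b^2}4.
\ee
Put $\beta=3h^2/k=\frac{12}{25}$. As $a$ and $b$ are convex functions, for points of $D$ the pair $(a,b)$ lies within $O(1/k)$ of the quadrilateral with vertices $(0,0)$, $(1,0)$, $(\frac1{100},\beta)$ and $(0,\beta)$. The function $g$ is strictly convex, and its values at these vertices are $0.25$, $0.5$, $0.537875$ and $g_0:=0.538$. So $(0,\beta)$ is its only maximum point on the quadrilateral.

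For the estimate from below we take
\[
P=\tfrac12S+\tfrac54\beta(3z^2-1),\quad S=\tfrac k2(1-|\x|^2)-1.
\]
Then $P(\zero,h)/k\to g_0$, and the mean of $P^2$ over $Z$ tends to $\frac14+\frac54\beta^2=g_0$. The section of $D$ at $|z|=1+v$ is a ball of radius $1-\kappa v/k$, where $\kappa=\frac{9k}{10(h-1)}\to\infty$. Its volume is at most $e^{-\kappa v}\Vol(B_2^k)$, and the mean of $P^2$ over it is $O(1+\kappa^2v^2+v^4)$. Hence $\int_{D\setminus Z}P^2=O(\Vol(Z)/\kappa)$, and
\[
k^{-2}\Vol(Z)\,C(\P_2,D,(\zero,h))\ge g_0-o(1).
\]
Together with~\eqref{ex-up} this shows that $(a,b)\to(0,\beta)$ at the maximum points. In particular, they satisfy $|\x|<\frac1{10}$ for large $k$. By Corollary~\ref{deg2} they lie on $\partial D$, and therefore $|z|=h$.
\end{proof}

\section{An extremal problem of Szeg\H o type}\label{sect-szego}

Let $\zeta=e^{i\theta}$, let $dm=d\theta/2\pi$, and fix $T>0$. Denote by $\A$ the complex algebra spanned by $\zeta^ny^j$, $0\le j\le n$, and by $f(0)$ the constant term of $f\in\A$. For a positive continuous weight $w(\theta,y)$ on the product of the circle and $[-T,T]$ we set
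\[
\Lambda(w):=\inf\Bigl\{\int_{-T}^T\int|f|^2w\,dm\,dy:\ f\in\A,\ f(0)=1\Bigr\}.
\]
If $w$ does not depend on $\theta$, then $\Lambda(w)=\int w\,dy$. Pr\'ekopa's theorem~\cite{Pre} then says that $\Lambda$ is log-concave along jointly log-concave families of weights. We will see that this breaks down when the weights depend on $\theta$.

Let $\gamma$ be the standard Gaussian density, let $H_j$ be the monic Hermite polynomials, and let $\E$ be the expectation with respect to $dm\,\gamma(y)dy$ with $y\in\R$. Consider finite sums $h=\sum_jh_j(\theta)H_j(y)$ with real smooth $h_j$. We define $[h]$ by keeping only the Fourier modes $e^{ik\theta}$ of $h_j$ with $|k|<\max(j,1)$. The same definition applies when the $h_j$ are measures.

\begin{lemma}\label{reduce}
We have $\Lambda(we^{-h})=\Lambda(we^{-[h]})$.
\end{lemma}
\begin{proof}
We can write $h-[h]=2\,{\rm Re}\,g$ with $g=\sum_j\sum_{k\ge\max(j,1)}\widehat h_j(k)\zeta^kH_j(y)$. This function belongs to the uniform closure $\overline\A$ of $\A$. The functional $f\mapsto f(0)=\int f\,dm$ is continuous and multiplicative on $\overline\A$, and $g(0)=0$. The infimum defining $\Lambda$ may be taken over $\overline\A$, and $f\mapsto fe^{-g}$ is a bijection of the set of admissible functions.
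\end{proof}

\begin{lemma}\label{perturb}
Suppose $h=[h]=\sum_{j\le8}h_jH_j$, $|h_j|\le c_1\eps$, and $T=\log(1/\eps)$. Then, as $\eps\to0$,
\[
\log\Lambda(\gamma e^{-h})=-\E h+\tfrac12\E(h-\E h)^2-\tfrac16\E(h-\E h)^3+O(\eps^4),
\]
where the implied constant depends only on $c_1$.
\end{lemma}
\begin{proof}
Since $h_0$ is a constant, we may assume $h_0=0$, so that $\E h=0$. Let $\E_T$ be the expectation conditioned on $|y|\le T$. Truncation changes each fixed moment by $O(\eps^{10})$. The same is therefore true for the coefficients of the monic polynomials $\wt H_j$, $j\le8$, that are orthogonal for $\E_T$. Put
\[
\nu=1-\sum_{j=1}^8h_j\wt H_j,\qquad Z=\E_Te^{-h},\qquad p=e^{-h}/Z.
\]
If $0\le i\le n$ and $|k|<j$, then $\E_T(\zeta^ny^i\,\zeta^k\wt H_j)=0$, because a nonzero value would require $|k|=n\ge i\ge j$. Hence $\E_T(f\nu)=f(0)$ for all $f\in\A$. For small $\eps$ we have $|h|\le1$ on $[-T,T]$, and so $\nu-p=O(\eps^2(1+|y|)^{16})$ there. As $\E_T\nu=\E_Tp=1$, it follows that
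\[
\E_T(\nu^2/p)=1+\E_T((\nu-p)^2/p)=1+O(\eps^4).
\]
If $f(0)=1$, the Cauchy--Schwarz inequality gives $1\le\E_T(|f|^2p)\,\E_T(\nu^2/p)$, while $f=1$ gives $\E_T(|f|^2p)=1$. Thus $\Lambda(\gamma e^{-h})=Z(1+O(\eps^4))$. Finally, $Z=1+\frac12\E h^2-\frac16\E h^3+O(\eps^4)$ by Taylor's formula.
\end{proof}

The next theorem is the main step towards Theorem~\ref{main}. We choose a family of weights for which the second order term in Lemma~\ref{perturb} cancels, and then add a convex quartic term that produces a third order term of the wrong sign.

\begin{theorem}\label{prekopa}
There exist $T,s>0$ and a convex Lipschitz function $W:\R^3\to\R$ such that the weights
\[
w_\sigma(\theta,y)=\exp\bigl(-W(\cos\theta,\sigma(1+\cos\theta),y)\bigr)
\]
satisfy $\Lambda(w_{s})>\Lambda(w_0)$ and $\Lambda(w_{-s})>\Lambda(w_0)$.
\end{theorem}
\begin{proof}
For small $\tau>0$ we put
\[
\eps=\tau^5,\quad r=1-\tau^6,\quad s=\tau^7,\quad T=\log(1/\eps),\quad\phi(y)=y^5-5y^3=H_5+5H_3.
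\]
The functions $a(x)=\frac{1-r^2}{(1-r)^2+4rx^2}$ and $b(x)=\frac{1-r^2}{(1+r)^2-4rx^2}$ are smooth and positive on $[-1,1]$, and
\[
a(\cos\theta)=\sum_{k\in\mathbb Z}(-r)^{|k|}e^{2ik\theta},\qquad b(\cos\theta)=\sum_{k\in\mathbb Z}r^{|k|}e^{2ik\theta}.
\]
On the box $|x|\le1$, $|v|\le2s$, $|y|\le T$ we define
\begin{align*}
W(x,v,y)&=a(x)\Psi(v,y)+\eps b(x)y^4+\lambda x^2,\\
\Psi(v,y)&=\tfrac12y^2-v\phi(y)+\tfrac12v^2(\phi'(y)^2+\tau^6).
\end{align*}
We have $\Psi_{vv}>0$ and $\Psi_{vv}\Psi_{yy}-\Psi_{vy}^2=\tau^6+O(sT^{14})>0$ for small $\tau$. So the Hessian of $W$ in $(v,y)$ is positive definite on the box. By compactness, $W$ is convex on the box if $\lambda=\lambda(\tau)$ is large enough. The supremum of its tangent planes extends $W$ to a convex Lipschitz function on $\R^3$.

Write $a$ and $b$ for $a(\cos\theta)$ and $b(\cos\theta)$. As $[ay^2]=y^2$ and $[\cos^2\theta]=\frac12$, Lemma~\ref{reduce} gives
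\[
\Lambda(w_\sigma)=\sqrt{2\pi}\,e^{-\lambda/2}\Lambda(\gamma e^{-h_\sigma}),\qquad h_\sigma=-\sigma\wt U_1+\tfrac12\sigma^2\wt U_2+\eps\wt U_3,
\]
where
\[
\wt U_1=[a(1+\cos\theta)\phi],\quad\wt U_2=[a(1+\cos\theta)^2(\phi'^2+\tau^6)],\quad\wt U_3=[by^4].
\]
Up to $O(\tau^6)$, each fixed Fourier coefficient of $a$ equals that of the measure $\mu=\frac12(\delta_{\pi/2}+\delta_{-\pi/2})$, and $\cos\theta$ vanishes on the support of $\mu$. Hence the coefficients of $\wt U_i$ differ by $O(\tau^6)$ from those of
\[
U_1=D_5H_5+5D_3H_3,\quad U_2=[\mu\phi'^2],\quad U_3=(1+2\cos2\theta)H_4+6H_2+3,
\]
where $D_3=1-2\cos2\theta$ and $D_5=D_3+2\cos4\theta$. Note that $\wt U_1$ is odd in $y$, while $\wt U_2$ and $\wt U_3$ are even. For $\sigma=\pm s$, Lemma~\ref{perturb} therefore yields
\be\label{expand}
\log\frac{\Lambda(w_\sigma)}{\Lambda(w_0)}=\frac{s^2}2(\E U_1^2-\E U_2)+\frac{\eps s^2}2\Cov(U_2-U_1^2,U_3)+O(\tau^{20}).
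\ee
Here the error collects terms of orders $\eps^4$, $s^2\tau^6$, $\eps^2s^2$ and $s^4$.

It remains to compute. We have $\phi'^2=25(y^8-6y^6+9y^4)$, and so
\[
\E\phi'^2=25\cdot42,\qquad\E y^2\phi'^2=25\cdot450,\qquad\E y^4\phi'^2=25\cdot5670.
\]
Thus $\E U_2=1050$. Also $\E U_1^2=5\cdot5!+25\cdot3\cdot3!=1050$, and the first term of~\eqref{expand} vanishes. Since $U_3-\E U_3$ is fixed by the orthogonal projection $[\,\cdot\,]$ and equals $6H_2-H_4=-y^4+12y^2-9$ at $\theta=\pm\pi/2$,
\[
\Cov(U_2,U_3)=25(-5670+5400-378)=-16200.
\]
For $\Cov(U_1^2,U_3)$ we use the following values.
\[
\begin{array}{c|cccc}
(i,j)&\int D_iD_j\,dm&\int D_iD_j(1+2\cos2\theta)\,dm&\E H_iH_jH_2&\E H_iH_jH_4\\ \hline
(5,5)&5&-3&1200&14400\\
(3,5)&3&-3&120&1440\\
(3,3)&3&-1&36&216
\end{array}
\]
The three rows enter $U_1^2$ with the coefficients $1$, $10$ and $25$. Hence
\[
\Cov(U_1^2,U_3)=6(6000+3600+2700)-(43200+43200+5400)=-18000.
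\]
So the right-hand side of~\eqref{expand} is $900\tau^{19}+O(\tau^{20})$, which is positive for small $\tau$.
\end{proof}

\section{From weights to polytopes}\label{sect-poly}

We first realize $1/\Lambda$ as a limit of the functions $\Phi$ of log-concave weights.

\begin{lemma}\label{weight}
There are $T>0$, a continuous convex function $V\ge0$ on $[0,\infty)^2\times[-T,T]$ that grows at least linearly, and points $\x_\pm\in(0,\infty)^2\times\{0\}$ with midpoint $\x_0$, such that the weight $\rho=e^{-V}$, extended by zero, satisfies $\Phi(\rho,\x_\pm)<\Phi(\rho,\x_0)$.
\end{lemma}
\begin{proof}
Take $T$, $s$ and $W$ from Theorem~\ref{prekopa}. Let $R$ be large and $L=R^{3/4}$. For $\bu=(u_1,u_2)\in[0,\infty)^2$ and $|y|\le T$ we put
\[
V=u_1+u_2+W_R,\qquad W_R(\bu,y)=W\Bigl(\frac{u_1+u_2}{4R}-1,\frac{u_1-u_2}{4L},y\Bigr).
\]
As $W$ is Lipschitz, $V\ge\frac12(u_1+u_2)-O(1)$ for large $R$. The condition $V\ge0$ can be achieved at the end by adding a constant. For $\sigma\in\{0,\pm s\}$ let $\x_\sigma=(x_1,x_2,0)$ with $x_1=R+\sigma L$ and $x_2=R-\sigma L$.

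Let $\ell_j$ be the orthonormal polynomials for $e^{-u}$ on $[0,\infty)$, with leading coefficients $1/j!$. By~\cite[(5.1.16)]{Sz},
\[
\Theta(\zeta,\bu):=\prod_{i=1}^2\sum_{j=0}^\infty\frac{(x_i\zeta)^j}{j!}\ell_j(u_i)=\prod_{i=1}^2e^{-x_i\zeta}I_0\bigl(2\sqrt{x_i\zeta u_i}\bigr),
\]
where $I_0$ is the modified Bessel function. With $Z_\sigma=I_0(2x_1)I_0(2x_2)$, the measure $d\nu_\theta=Z_\sigma^{-1}|\Theta|^2e^{-u_1-u_2}d\bu$ is a probability measure for each $\theta$. Set
\[
w^+(\theta,y)=\int e^{-W_R}d\nu_\theta,\qquad w^-(\theta,y)=\Bigl(\int e^{W_R}d\nu_\theta\Bigr)^{-1}.
\]
We claim that
\be\label{sandwich}
Z_\sigma/\Lambda(w^+)\le\Phi(\rho,\x_\sigma)\le Z_\sigma/\Lambda(w^-).
\ee
By the Cauchy--Schwarz inequality and Parseval's identity in $\theta$, $\Phi(\rho,\x_\sigma)$ is the least constant $\Phi$ such that
\be\label{series}
\Bigl|\sum_nP_n^{[n]}(\x_\sigma)\Bigr|^2\le\Phi\iint|f|^2\rho\,dm\,d\bu\,dy,\qquad f=\sum_n\zeta^nP_n(\bu,y),
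\ee
for all finite sequences of complex polynomials $P_n\in\P_{n,3}$. The inequality extends to series that are entire in $\zeta$.

Given $g\in\A$ with $g(0)=1$, take $f=\Theta g$. Since the last coordinate of $\x_\sigma$ is zero, only the constant term of $g$ contributes to the sum on the left of~\eqref{series}, and this sum equals $Z_\sigma$. The integral equals $Z_\sigma\iint|g|^2w^+$. This proves the first inequality in~\eqref{sandwich}.

Given a finite sum $f$, put $g(\zeta,y)=\int f\,\overline\Theta\,e^{-u_1-u_2}d\bu$ for $|\zeta|=1$. The integral $\int\bu^\alpha\overline\Theta\,e^{-u_1-u_2}d\bu$ is a polynomial in $\zeta^{-1}$ of degree $|\alpha|$ with leading coefficient $x_1^{\alpha_1}x_2^{\alpha_2}$. Hence $g\in\A$ and $g(0)=\sum_nP_n^{[n]}(\x_\sigma)$. By the Cauchy--Schwarz inequality, $|g|^2w^-\le Z_\sigma\int|f|^2\rho\,d\bu$. This proves the second inequality.

Now let $R\to\infty$. From $I_0(2x)\sim e^{2x}/\sqrt{4\pi x}$ we get $Z_\sigma/Z_0\to1$. Put
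\[
u_i^\theta=(2+2\cos\theta)x_i,\qquad\Delta^2=\sum_{i=1}^2\Bigl(\sqrt{u_i}-\sqrt{u_i^\theta}\Bigr)^2.
\]
The bound $|I_0(z)|\le e^{|{\rm Re}\,z|}$ gives $|\Theta|^2e^{-u_1-u_2}\le e^{4R-\Delta^2}$, so the density of $\nu_\theta$ is $O(Re^{-\Delta^2})$. Moreover, $e^{-W_R(\bu^\theta,y)}=w_\sigma(\theta,y)$ and $|u_i-u_i^\theta|\le\Delta^2+6\sqrt R\,\Delta$. Therefore
\[
W_R(\bu,y)-W_R(\bu^\theta,y)=O(R^{-3/4}\Delta^2+R^{-1/4}\Delta).
\]
This difference is $o(1)$ for $\Delta\le R^{1/8}$. For $\Delta>R^{1/8}$ its absolute value is at most $\Delta^2/2$, and $\int_{\Delta>R^{1/8}}e^{\Delta^2/2}d\nu_\theta\to0$. All these estimates are uniform in $\theta$ and $y$. Hence $w^\pm/w_\sigma\to1$ uniformly, and~\eqref{sandwich} implies $\Phi(\rho,\x_\sigma)/Z_0\to1/\Lambda(w_\sigma)$. By Theorem~\ref{prekopa} we can take $\x_\pm=\x_{\pm s}$ with $R$ large.
\end{proof}

\begin{lemma}\label{body}
There are a polytope $D\subset\R^\ell$ and distinct points $\x_\pm\in\R^\ell$ with midpoint $\x_0$ such that $\Phi(D,\x_\pm)<\Phi(D,\x_0)$, and $D$ contains segments $\ba_\pm+[-3,3]\x_\pm$.
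\end{lemma}
\begin{proof}
With $V$, $\rho$ and $\x_\pm$ from Lemma~\ref{weight}, consider the convex bodies
\[
D_m=\{(\x,\y)\in\R^3\times\R^m:\ \|\y\|_\infty\le1-V(\x)/m\}.
\]
The section above $\x$ has volume at most $2^m\rho(\x)$. Using polynomials that do not depend on $\y$, we get $2^m\Phi(D_m,(\x_0,\zero))\ge\Phi(\rho,\x_0)$.

For the opposite estimate at $\x_\pm$, fix $n$, and fix $\alpha$ so large that the convex body $S_\alpha=\{V\le\alpha\}$ contains the segments $[0,6]\x_\pm$. For $P\in\P_{n,3+m}$ let $\overline P(\x)$ be the mean of $P(\x,\cdot)$ over $B_\infty^m$. Then $\overline P^{[n]}(\x)=P^{[n]}(\x,\zero)$. Let $\x\in S_\alpha$ and $r=1-V(\x)/m$. We expand $P(\x,\cdot)$ in products of the polynomials $p_j(y_i/r)$, where the $p_j$ are the Legendre polynomials normalized to have mean square one on $[-1,1]$. For $1\le j\le n$ the mean of $p_j(y/r)$ over $[-1,1]$ is $O(1/m)$. So the Cauchy--Schwarz inequality gives
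\[
\overline P(\x)^2\le(1+O(m^{-2}))^m(2r)^{-m}\int_{rB_\infty^m}P(\x,\y)^2d\y.
\]
As $r^m\to\rho(\x)$ uniformly on $S_\alpha$, we obtain $\int_{S_\alpha}\overline P^2\rho\le(1+o(1))2^{-m}\int_{D_m}P^2$ uniformly in $P$. Letting $m\to\infty$ and then $\alpha\to\infty$, we conclude by~\eqref{limit} that
\[
\limsup_{m\to\infty}2^mF_n(D_m,(\x_\pm,\zero))\le F_n(\rho,\x_\pm).
\]
For fixed $\alpha$ and large $m$, $D_m$ contains $S_\alpha\times(1-\alpha/m)B_\infty^m$. Averaging in $\y$ over the last cube shows that $2^mF_n(D_m,(\x_\pm,\zero))\le2e^\alpha F_n(S_\alpha,\x_\pm)$ for all $n$. This bound is summable by Lemma~\ref{cheb}. Hence $\limsup2^m\Phi(D_m,(\x_\pm,\zero))\le\Phi(\rho,\x_\pm)$.

For large $m$, the body $D_m$ and the points $(\x_\pm,\zero)$ thus have all the required properties, except that $D_m$ need not be a polytope. We approximate it from outside by polytopes. This does not increase $\Phi$ at $(\x_\pm,\zero)$, and the partial sums of $\Phi$ at $(\x_0,\zero)$ converge by~\eqref{limit}.
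\end{proof}

The function $\Phi$ describes the Christoffel function far away from $D$. In high dimension we can adjoin such remote points to the body while hardly changing its moments. For a polytope $B$ we denote
\[
\Gamma(t,B):=\max_{\e\in\ext B}G(t,B,\e).
\]

\begin{theorem}\label{abel}
There are constants $q>1$, $\omega\ge1$ and $J\in\mathbb N$ with the following property. For all large $k$ there are a polytope $B\subset\R^k$ and a point $\z\in B$ such that
\[
\sum_{j=0}^Jt^jK_j(B,\z)\ge q\,\Gamma(t,B),\qquad t=(\omega/k)^2.
\]
\end{theorem}
\begin{proof}
Take $D$, $\x_\pm$ and $\ba_\pm$ from Lemma~\ref{body}. Put $\Phi_*=\max\Phi(D,\x_\pm)$, $\xi=\max|\x_\pm|$ and $w_\omega(\x)=\exp(-\omega\,\dist(\x,D)/(2\xi))$. As $\omega\to\infty$, the moments of $w_\omega$ tend to those of $D$. So we can fix $q>1$, $J$ and then $\omega$ such that
\be\label{choice}
\sum_{n=0}^JF_n(w_\omega,\x_0)>q\,\Phi_*.
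\ee
Let $m=k-\ell\ge k/2$, $R=k/\omega=t^{-1/2}$ and $\z_\pm=\ba_\pm+R\x_\pm$. We define $B$ as the convex hull of $D\times B_\infty^m$ and the two points $(\z_\pm,\zero)$, and we let $\z$ be the midpoint of these points.

Every vertex $(\x,\y)$ of $B$ has $\y\in B_\infty^m$ and $\x\in D\cup\{\z_+,\z_-\}$. As $B\supset D\times B_\infty^m$ and $tm\to0$, \eqref{prod} and~\eqref{cube} give
\[
2^mG(t,B,(\x,\y))\le(1+o(1))G(t,D,\x).
\]
By Theorem~\ref{rays}, $G(t,D,\x)\to1/\Vol(D)\le\Phi_*$ uniformly for $\x\in D$. By~\eqref{limit} and Lemma~\ref{cheb}, $G(t,D,\z_\pm)\to\Phi(D,\x_\pm)$. Hence
\be\label{vert}
\limsup_{k\to\infty}2^m\Gamma(t,B)\le\Phi_*.
\ee

Any $(\x,\y)\in B$ is a convex combination of a point of $D\times B_\infty^m$ and a point of the segment joining $(\z_\pm,\zero)$. If the latter has weight $\lambda$, then $\|\y\|_\infty\le1-\lambda$ and $\dist(\x,D)\le\lambda R\xi$. So the section of $B$ above $\x$ has volume at most
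\[
2^m\exp(-m\,\dist(\x,D)/(R\xi))\le2^mw_\omega(\x).
\]
Using polynomials in $\x$ alone and~\eqref{limit}, we get
\[
2^m\sum_{j=0}^Jt^jK_j(B,\z)\ge(1-t)\sum_{n=0}^Jt^nC\Bigl(\P_n,w_\omega,\frac{\z_++\z_-}2\Bigr)\longrightarrow\sum_{n=0}^JF_n(w_\omega,\x_0).
\]
It remains to compare this with~\eqref{choice} and~\eqref{vert}.
\end{proof}

\section{Christoffel function on truncated cones}\label{sect-cone}

For a convex body $E\subset\R^{d-1}$ and $0\le r_0<1$ let
\[
\widehat E(r_0):=\{(r,r\x):\ r_0\le r\le1,\ \x\in E\}\subset\R^d.
\]
In the coordinates $(r,\x)$ the volume element is $r^{d-1}dr\,d\x$. The space $\P_{n,d}$ becomes the orthogonal sum of the spaces ${\rm span}\{r^j,\dots,r^n\}\otimes\Y_j$, $0\le j\le n$, with $\Y_j$ taken on $E$. This is the usual decomposition on a cone (compare~\cite{Xu}). It gives
\be\label{cone}
C(\P_n,\widehat E(0),(r,r\x))=\sum_{j=0}^n\psi_j(r)K_j(E,\x),
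\ee
where $\psi_j$ is the diagonal of the reproducing kernel of ${\rm span}\{r^j,\dots,r^n\}$ in $L_2([0,1],r^{d-1}dr)$. Explicitly,
\be\label{psi}
\psi_j(r)=\sum_{l=j}^n(2l+d)\bigl(r^jb_{l,j}p_{l,j}(r)\bigr)^2,\qquad b_{l,j}=\binom{l+j+d-1}{l-j},
\ee
where $b_{l,j}p_{l,j}(r)=P_{l-j}^{(2j+d-1,0)}(1-2r)$ and $p_{l,j}(0)=1$.

We now show that close to the apex the sum~\eqref{cone} behaves like an Abel mean. From here on $N=\min(n,d)$ and $H=\binom{n+d}{d}$.

\begin{lemma}\label{coef}
Suppose $0<\eta\le\frac1{10}$, $N\ge2/\eta$, $t>0$ and $X:=d\sqrt t\le\eta N/8$. Put $r_0=e^{-\eta}\sqrt t\,d^2/(n(n+d))$. Then
\begin{align}
\psi_0(r_0)&\ge dH^2e^{-4X},\label{c1}\\
\psi_j(r_0)&\le e^{2\eta X}t^j\psi_0(r_0),\quad0\le j\le n,\label{c2}\\
\psi_j(r_0)&\ge\tfrac12e^{-2\eta X-20\eta j}t^j\psi_0(r_0),\quad0\le j\le\eta N.\label{c3}
\end{align}
Moreover, for any convex body $E\subset\R^{d-1}$, everywhere on $\R^d$,
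\be\label{c4}
C(\P_n,\widehat E(0),\cdot)\le C(\P_n,\widehat E(r_0),\cdot)\le2\,C(\P_n,\widehat E(0),\cdot).
\ee
\end{lemma}
\begin{proof}
Put $\beta=n(n+d)/d$. Then
\[
r_0\beta\le X,\qquad r_0\le\eta/8,\qquad r_0\beta/d=e^{-\eta}\sqrt t\le\eta/8.
\]
With $\kappa=2j+d$, the polynomial $p=p_{l,j}$ solves the hypergeometric equation
\[
r(1-r)p''+(\kappa-(\kappa+1)r)p'+\kappa u_{l,j}p=0,\qquad u_{l,j}=\frac{l(l+d)-j(j+d)}{2j+d}\le\beta.
\]
Its zeros are real and lie in $(0,1)$. So up to the first zero the function $u=-p'/p$ is nonnegative and nondecreasing, with $u(0)=u_{l,j}$. The equation gives
\[
\kappa(u-u_{l,j})=(\kappa+1)ru+r(1-r)(u^2-u')\le2\kappa ru+ru^2.
\]
As long as $r\le r_0$ and $u\le2\beta$, this yields $u-u_{l,j}\le4r_0\beta+4r_0\beta^2/d\le\eta\beta$. By continuity, $u$ stays below $2\beta$ on all of $[0,r_0]$. Hence $0<p\le1$ there, and
\be\label{logp}
r_0u_{l,j}\le-\log p_{l,j}(r_0)\le r_0u_{l,j}+\eta X\le2X.
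\ee
Together with~\eqref{tele} this proves~\eqref{c1}. Since $0\le r_0(u_{l,0}-u_{l,j})\le r_0(2\beta/d+1)j\le\eta j$, we also get
\be\label{ratio-p}
e^{-\eta X}\le p_{l,j}(r_0)/p_{l,0}(r_0)\le e^{\eta X+\eta j}.
\ee
Next, for $i<l$,
\be\label{ratio-b}
r_0\frac{b_{l,i+1}}{b_{l,i}}=r_0\frac{(l-i)(l+i+d)}{(2i+d)(2i+d+1)}\le e^{-\eta}\sqrt t.
\ee
Now~\eqref{c2} follows by comparing the sums~\eqref{psi} term by term.

If $l\ge(1-\eta)n$ and $i<j\le\eta N$, the quotient in~\eqref{ratio-b} is at least
\[
e^{-\eta}\sqrt t\,(1-2\eta)(1-\eta)(1+2\eta)^{-2}\ge e^{-10\eta}\sqrt t.
\]
By~\eqref{tele} and~\eqref{c1}, the terms of $\psi_0(r_0)$ with $l<(1-\eta)n$ add up to at most
\[
dH^2\Bigl(\frac n{n+d}\Bigr)^{2\eta n}\le dH^2e^{-\eta N}\le\tfrac12\psi_0(r_0).
\]
Using the remaining terms and~\eqref{ratio-p}, we obtain~\eqref{c3}.

Finally, \eqref{ratio-b} and~\eqref{tele} give $\psi_j\le dH^2$ on $[0,r_0]$. As $H\le(e(n+d)/d)^d$,
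\[
\int_0^{r_0}\psi_j(r)r^{d-1}dr\le H^2r_0^d\le\bigl(e^2X(1/n+1/d)\bigr)^d\le\tfrac12.
\]
So any $f\in{\rm span}\{r^j,\dots,r^n\}$ satisfies $\int_0^{r_0}f^2r^{d-1}dr\le\frac12\int_0^1f^2r^{d-1}dr$. By the orthogonal decomposition, any $P\in\P_n$ keeps at least half of its squared norm when $\widehat E(0)$ is replaced with $\widehat E(r_0)$. This is~\eqref{c4}.
\end{proof}

\section{Lower estimate of $A(n,d)$}\label{sect-lower}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Corollary~\ref{upper}, only~\eqref{main-eq} has to be proved. Take $q$, $\omega$ and $J$ from Theorem~\ref{abel}. We fix $\eta\in(0,\frac1{10}]$ with
\be\label{eta}
\eta(15\omega+20J)\le\tfrac12\log q.
\ee
Then we fix $\delta>0$ such that $3\omega\delta\le\eta/8$, $J\delta\le\eta$, and Theorem~\ref{abel} applies to all $k\ge1/(3\delta)$. For large $N=\min(n,d)$ we put
\[
M=\lfloor\delta N\rfloor,\qquad k=\lfloor d/(2M)\rfloor,\qquad m=d-1-kM,\qquad t=(\omega/k)^2.
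\]
Then $k\ge d/(3M)\ge1/(3\delta)$, $m\ge d/3$, $JM\le\eta N$ and $X=d\sqrt t\le3\omega M\le\eta N/8$. Thus Lemma~\ref{coef} applies and provides $r_0$. With $B\subset\R^k$ and $\z$ from Theorem~\ref{abel}, we define
\[
E=B^M\times B_\infty^m\subset\R^{d-1},\qquad\z^*=(\z,\dots,\z,\zero)\in E,\qquad D=\widehat E(r_0).
\]
The set $D$ is a polytope with the vertices $(r_0,r_0\e)$ and $(1,\e)$, where $\e\in\ext E$.

By~\eqref{prod} and~\eqref{cube}, $\Gamma(t,E)\le2^{-m}e^{4tm}\Gamma(t,B)^M$, and here $4tm\le4X^2/d\le\eta X$. By~\eqref{prod} and Theorem~\ref{abel},
\[
\sum_{j=0}^{JM}t^jK_j(E,\z^*)\ge2^{-m}(q\,\Gamma(t,B))^M\ge q^Me^{-\eta X}\Gamma(t,E).
\]
Therefore~\eqref{cone}, \eqref{c3} and~\eqref{c4} imply
\be\label{center}
C(\P_n,D,(r_0,r_0\z^*))\ge\tfrac12q^Me^{-3\eta X-20\eta JM}\psi_0(r_0)\Gamma(t,E).
\ee
At the vertices near the apex, \eqref{cone}, \eqref{c2} and~\eqref{c4} give
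\be\label{top}
C(\P_n,D,(r_0,r_0\e))\le2e^{2\eta X}\psi_0(r_0)\Gamma(t,E).
\ee

We will show that the vertices $(1,\e)$ obey the same bound. This is the purpose of the factor $B_\infty^m$. We have $\psi_j(1)=\sum_{l=j}^n(2l+d)\le(n+1)(n+d)$. So for any $s\in(0,1)$,
\be\label{base}
\begin{split}
C(\P_n,D,(1,\e))&\le2(n+1)(n+d)\,C(\P_n,E,\e)\\
&\le2(n+1)(n+d)\,s^{-2n}G(s^2,E,\e).
\end{split}
\ee
Put $d'=kM$. As $\binom{i+d'}{d'}s^i\le(1-s)^{-d'}$ and $\sum_i\binom{i+d'}{d'}s^i=(1-s)^{-d'-1}$, Theorem~\ref{rays} shows that $\Vol(B^M)G(s^2,B^M,\cdot)\le2(1-s)^{-2d'}$ on $B^M$. For the cube we use~\eqref{cube} and
\[
\frac{1+s^2}{(1-s^2)^2}=\frac1{(1-s)^2}\Bigl(1-\frac{2s}{(1+s)^2}\Bigr)\le\frac{e^{-s/2}}{(1-s)^2}.
\]
Hence $\Vol(E)G(s^2,E,\e)\le2(1-s)^{-2(d-1)}e^{-sm/2}$. We choose $s=n/(n+d)$. Then $sm/2\ge N/12$ and $(n+1)(n+d)(1-s)^2\le2dN$. By Stirling's formula, $s^{-2n}(1-s)^{-2d}=O(NH^2)$. Substituting into~\eqref{base}, and using $4X\le N/20$ and~\eqref{c1}, we obtain for large $N$
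\[
\Vol(E)\,C(\P_n,D,(1,\e))=O(N^2e^{-N/12})\,dH^2\le dH^2e^{-4X}\le\psi_0(r_0).
\]
Since $\Gamma(t,E)\ge1/\Vol(E)$, the right-hand side of~\eqref{top} bounds $C(\P_n,D,\cdot)$ at all vertices of $D$.

Comparing it with~\eqref{center}, and using $X\le3\omega M$ and~\eqref{eta}, we conclude that
\[
\frac{C(\P_n,D)}{\max_{\e\in\ext D}C(\P_n,D,\e)}\ge\tfrac14q^Me^{-5\eta X-20\eta JM}\ge\tfrac14q^{\lfloor\delta N\rfloor/2}.
\]
This gives~\eqref{main-eq} with $c=\frac14\delta\log q$ for all large $N$.
\end{proof}

\begin{remark}
The dimensions in Theorems~\ref{main} and~\ref{example} are large and have not been computed, and the polytope in Theorem~\ref{main} depends on $n$. Our results do not decide whether~\eqref{conj} holds in small dimensions, for example in the plane. We also do not know whether the factor $\log(d+1)$ can be removed from the upper estimate of $\log A(n,d)$.
\end{remark}

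\begin{remark}
In~\cite[Remark~3.7]{DiPr} the authors also expect the weaker statement that the maximum is always attained on $\partial D$. Corollary~\ref{deg2} proves this for $n=2$, and it remains open for $n\ge3$. The point $(r_0,r_0\z^*)$ in~\eqref{center} belongs to $\partial D$, so the exponential loss in Theorem~\ref{main} already occurs between the boundary and the extreme points.
\end{remark}

\end{document}
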